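# A short proof of infinite-time blow-up with a sign-changing profile for the critical heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Musso, Wei and Zheng used inner–outer gluing to construct solutions of the energy-critical heat equation, in a bounded domain of dimension $n\ge5$, that blow up in infinite time with a sign-changing "crown" profile. We give a short proof of their theorem. It uses the uncorrected projected bubble, one barrier, a linear Liouville lemma and Brouwer's theorem. We also verify, in every dimension $n\ge5$, the inequality on which the Musso–Wei nondegeneracy theorem for this profile depends.

## 1. Introduction

Let $n\ge5$, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, and put $p=\frac{n+2}{n-2}$ and $f(u)=|u|^{p-1}u$. We consider
$$u_t=\Delta u+f(u)\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \tag{1}$$
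Throughout,
$$m=\tfrac{n-2}2,\qquad \langle y\rangle=(1+|y|^2)^{1/2},\qquad U=\langle y\rangle^{2-n},\qquad \Lambda=m+y\cdot\nabla,\qquad \kappa=(n-2)|S^{n-1}|.$$

### Known results

Cortázar, del Pino and Musso [CDM] constructed positive solutions of (1) that blow up in infinite time with the Aubin–Talenti profile. Del Pino, Musso, Wei and Zheng [DMWZ, Theorem 1.1] showed that, at any prescribed point of $\Omega$, the profile can instead be the sign-changing crown solution $Q_k$ of [DMPP], with $k$ large.

Their gluing proof occupies most of a 73-page paper and is, to my knowledge, the only one. Gluing remains a standard tool for such constructions; see for example [HZ]. The energy methods of [CMR, KM] concern ground-state bubbles on $\mathbb R^n$ with $n\ge7$.

### Statement

Let $Q\in\dot H^1(\mathbb R^n)$ solve $\Delta Q+f(Q)=0$. Put $V=f'(Q)$ and $L=\Delta+V$, a self-adjoint operator on $L^2(\mathbb R^n)$. Call $Q$ **admissible** if the following hold.

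* **(A1)** $Q$ is nondegenerate in the sense of [DKM]: $\ker L$ consists of the infinitesimal conformal deformations
$$\lambda\Lambda Q+(e+Wy)\cdot\nabla Q+|y|^2e'\cdot\nabla Q-2(e'\cdot y)\Lambda Q, \tag{2}$$
where $\lambda\in\mathbb R$, $e,e'\in\mathbb R^n$ and $W$ is an antisymmetric matrix.
* **(A2)** $c:=\lim_{|y|\to\infty}|y|^{n-2}Q(y)\neq0$.
* **(A3)** $Q$ is invariant under a finite group $\Gamma\subset O(n)$, and every $\Gamma$-invariant element of $\ker L$ is a multiple of $\Lambda Q$.

For $q\in\Omega$, let $H(\cdot,q)$ be the harmonic function in $\Omega$ with boundary values $c|x-q|^{2-n}$. By the maximum principle $h_0:=H(q,q)/c>0$. Set
$$\beta=m\kappa h_0c^2\,\|\Lambda Q\|_{L^2}^{-2}>0. \tag{3}$$

**Theorem 1.** *Let $Q$ be admissible and $q\in\Omega$. There are $\delta,C,t_0>0$ and $u_0\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$, with the following property. The solution of (1) is global, and with*
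$$\mu(t)=\big[(n-4)\beta\,(t+t_0)\big]^{-\frac1{n-4}},\qquad y=\frac{x-q}{\mu(t)},$$
*it has the form*
$$u(x,t)=\mu^{-m}\Big(Q(y)-\mu^{n-2}H(x,q)+\varphi(x,t)\Big),\qquad |\varphi|\le C\mu^{\delta}U(y). \tag{4}$$
*More precisely, there are conformal images $Q_{z(t)}$ of $Q$ such that*
$$|Q_{z(t)}-Q|\le C\mu^\delta U,\qquad \big|u-\mu^{-m}Q_{z(t)}(y)+\mu^mH(x,q)\big|\le C\mu^m\langle y\rangle^{-\delta}. \tag{5}$$

**Proposition 2.** *For every $n\ge5$ there is $k_0$ such that $Q_k$ is admissible for all $k\ge k_0$.*

Together these give [DMWZ, Theorem 1.1], with centre $\xi(t)\equiv q$ and an explicit scale $\mu(t)$. The remainder $\varphi$ tends to zero uniformly in all of $\Omega$, and even $\mu^{2-n}\varphi\to0$ uniformly away from $q$.

Three comments on the comparison are needed.

* The formula printed in [DMWZ, Theorem 1.1] omits the factor $\mu^{n-2}$ in front of $H$. This is a misprint: without the factor, the boundary condition would force $\varphi\to H\ne0$ on $\partial\Omega$. The factor is present in their ansatz (§2.2 there), as are the conformal parameters in (5).
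* Since $f$ is not $C^\infty$ at $0$, smoothness of $u$ and $\varphi$ is understood in the classical sense $C^{2,1}$.
* Their separate stability theorem for $n=5,6$ is not considered here.

### What is new

The proof in [DMWZ] adds four nonlocal corrections and an elliptic correction to the bubble. It then splits the problem into inner and outer equations, each with its own linear theory. It derives $3n$ parameter equations using asymptotics as $k\to\infty$, and solves the coupled system by Schauder's fixed-point theorem. Three observations remove these steps.

1. No correction and no splitting are needed if the remainder is measured with the weak weight $\langle y\rangle^{-1/2}$. The required Liouville lemma still holds at this weight, because ancient solutions improve their own decay.
2. All conformal parameters, including the errors in scale and centre, can be treated as one vector $z$. By symmetry, $z=0$ is an equilibrium of the reduced equation. Its linearization never has to be computed.
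3. One can follow true solutions of (1) and adjust finitely many parameters in the initial datum.

Apart from standard elliptic, parabolic and spectral theory, we use only the two elliptic results that [DMWZ] also cites: the existence of $Q_k$ [DMPP] and the nondegeneracy criterion of [MW]. That criterion assumes an inequality which [MW] checked numerically for $n\le48$. For $n\ge49$, nondegeneracy is quoted in [DMWZ, §2.1] only along a subsequence of $k$. Section 5 proves the inequality for all $n\ge5$. (Liu and Sun [LS] remark that their method for double crowns could also give the nondegeneracy of $Q_k$.)

Several devices are borrowed. Projected bubbles are classical [R]. Topological shooting goes back to Ważewski, and to [BK, MZ] for blow-up. Proving a linear estimate by compactness and a Liouville theorem follows [DDW] and [DMWZ, §5]. Correcting a modulation parameter by a scalar product with the remainder is used, for example, in [JL].

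## 2. The profile

We write $(\cdot,\cdot)$ for the $L^2$ product, applied componentwise to vectors.

**Conformal images.** Under stereographic projection, $Q/U$ becomes an $H^1$ solution of the Yamabe equation on $S^n$. Such solutions are bounded. They are therefore $C^3$, since $f'$ is locally Hölder continuous.

By (A1) we may choose $N=\dim\ker L$ infinitesimal conformal transformations whose actions on $Q$ form a basis $Z=(Z_1,\dots,Z_N)$ of $\ker L$. Exponentiating them gives solutions $Q_z$ of $\Delta Q_z+f(Q_z)=0$, for $z$ near $0\in\mathbb R^N$, with $Q_0=Q$ and $\nabla_zQ_z|_{z=0}=Z$. The function $Q_z/U$ is $C^3$ jointly in $z$ and the point of $S^n$.

Choose $\chi_1,\dots,\chi_N\in C_c^\infty(\mathbb R^n)$ with $(Z_i,\chi_j)=\delta_{ij}$. By the inverse function theorem we may reparametrize so that
$$(Q_z-Q,\chi)=z. \tag{6}$$
Fix a small closed ball $\mathcal O$ about $0$ inside the parameter domain. Regularity on the sphere gives, uniformly for $z\in\mathcal O$,
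$$|\partial_z^\alpha Q_z|+|\Lambda\partial_z^\alpha Q_z|\lesssim U\quad(|\alpha|\le2),\qquad Q_z=c(z)|y|^{2-n}+O(|y|^{1-n})\quad(|y|\ge1), \tag{7}$$
where $c(\cdot)\in C^3$ and $c(0)=c$.

Put $V_z=f'(Q_z)=O(\langle y\rangle^{-4})$, $L_z=\Delta+V_z$ and $Z^z=\nabla_zQ_z$. Then $L_zZ^z=0$. Since $n\ge5$, we have $U\in L^2$. So the span of the components of $Z^z$ has a dual basis $\hat Z^z$, with $(Z_i^z,\hat Z_j^z)=\delta_{ij}$. It satisfies
$$L_z\hat Z^z=0,\qquad |\hat Z^z|+|\nabla_z\hat Z^z|+|\Lambda\hat Z^z|\lesssim U.$$

**Unstable modes.** Since $V=O(\langle y\rangle^{-4})$, the positive spectrum of $L$ consists of finitely many eigenvalues of finite multiplicity. Let $Y=(Y_1,\dots,Y_J)$ be corresponding orthonormal eigenfunctions, so that $LY=EY$ with $E$ a positive diagonal matrix. They and their gradients decay exponentially. Moreover $(Y_l,Z_j)=0$, and $L\le0$ on the orthogonal complement of the $Y_l$.

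**The reduced vector field.** Define
$$F_z=\beta\Lambda Q_z+h_0c(z)V_z=O(\langle y\rangle^{-3}),\qquad X(z)=-\int_{\mathbb R^n}F_z\hat Z^z.$$

**Lemma 3.** *$X$ is $C^1$, and $X(0)=0$.*

*Proof.* The representation $Q_z=\kappa^{-1}|\cdot|^{2-n}*f(Q_z)$ gives $\int f(Q_z)=\kappa c(z)$. Hence $\int V_zZ^z=\kappa\nabla c(z)$ is $C^1$. By (7), so are $(\Lambda Q_z,Z^z)$ and the Gram matrix of $Z^z$. Thus $X\in C^1$.

Differentiating $\int f(\lambda^mQ(\lambda y))\,dy=\lambda^{-m}\kappa c$ at $\lambda=1$ gives $\int V\Lambda Q=-m\kappa c$. So (3) says exactly that $\int F_0\Lambda Q=0$. Since $F_0$ is $\Gamma$-invariant, $\int F_0Z_j$ is unchanged when $Z_j$ is averaged over $\Gamma$. By (A3) this average is a multiple of $\Lambda Q$. Hence $X(0)=0$. ∎

Fix $\delta\in(0,\frac13)$ such that the matrix
$$B=X'(0)+\delta\beta I$$
has no eigenvalue on the imaginary axis. This excludes only finitely many $\delta$. Split $\mathbb R^N=\mathcal N_+\oplus\mathcal N_-$ into the unstable and stable subspaces of $B$, and write $\zeta=\zeta_++\zeta_-$ accordingly. Give $\mathcal N_\pm$ inner products for which, with some $\nu>0$,
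$$\pm\,\zeta_\pm\cdot B\zeta_\pm\ge\nu|\zeta_\pm|^2. \tag{8}$$

## 3. A Liouville lemma

**Lemma 4.** *Let $\psi$ be continuous on $\mathbb R^n\times(-\infty,0]$, with $|\psi|\le\langle y\rangle^{-1/2}$. Suppose that*
$$\partial_s\psi=L\psi-\gamma(s)\cdot Z$$
*in distributions, with $\gamma\in L^\infty$. If $(\psi(s),\chi)=0$ and $(\psi(s),Y)=0$ for all $s$, then $\psi=0$.*

*Proof. Step 1.* We claim that if $\theta$ is a continuous solution of $\partial_s\theta=L\theta$ for $s<0$, with $|\theta|\lesssim\langle y\rangle^{-1/2}$ and $(\theta,Y)=0$, then $\theta(s)\in\ker L$ for every $s$.

In Duhamel's formula
$$\theta(s)=e^{T\Delta}\theta(s-T)+\int_0^Te^{r\Delta}\big(V\theta(s-r)\big)\,dr,$$
the first term tends to zero as $T\to\infty$. So a bound $|\theta|\lesssim\langle y\rangle^{-\sigma}$, uniform in $s$, implies
$$|\theta|\lesssim(-\Delta)^{-1}\langle y\rangle^{-\sigma-4}\lesssim\langle y\rangle^{-\sigma'}\qquad\text{whenever }0<\sigma'\le\sigma+2\text{ and }\sigma'<n-2.$$
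Because $n/2<n-2$, finitely many iterations reach an exponent larger than $n/2$. Thus $\theta$ is bounded in $L^2$, and $\theta(s)=e^{TL}\theta(s-T)$. Since $(\theta,Y)=0$, the spectral theorem gives
$$\|L\theta(s)\|_{L^2}\le T^{-1}\|\theta(s-T)\|_{L^2}\to0\qquad(T\to\infty).$$
This proves the claim.

*Step 2.* Fix $s_0<0$. The function $\Psi=\psi+\big(\int_{s_0}^s\gamma\big)\cdot Z$ solves $\partial_s\Psi=L\Psi$. It is $O(\langle y\rangle^{-1/2})$ on $[s_0-1,s_0]$, uniformly in $s_0$. As $V$ is Hölder continuous, interior Schauder estimates show that
$$\theta:=L\psi=L\Psi=\partial_s\Psi$$
is continuous, and that $|\theta(y,s_0)|\lesssim\langle y\rangle^{-1/2}$ uniformly in $s_0$. Also $\partial_s\theta=L\theta$ and $(\theta,Y)=\partial_s(\Psi,Y)=0$. By Step 1, $\theta(s)\in\ker L$.

Let $\eta_\rho=\eta(|y|/\rho)$ be a standard cutoff. For fixed $s$, (7) gives $|\theta|+|y\cdot\nabla\theta|\lesssim U$. Therefore
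$$\int\theta^2\eta_\rho=\int\psi\,L(\theta\eta_\rho)=\int\psi\,(2\nabla\theta\cdot\nabla\eta_\rho+\theta\Delta\eta_\rho)=O(\rho^{-1/2}).$$
Letting $\rho\to\infty$ gives $L\psi(s)=0$. Now apply Step 1 to $\psi(s)$, viewed as a stationary solution. We get $\psi(s)\in\ker L$, and then $(\psi(s),\chi)=0$ forces $\psi(s)=0$. ∎

## 4. Proof of Theorem 1

Assume $q=0$. There is one large parameter $K$, and we choose $t_0$ so that $\mu(0)=e^{-K}$. Implicit constants are independent of $K$, of time and of the initial data chosen below. The symbol $o(1)$ refers to $K\to\infty$, with the same uniformity. In particular, any power of $K$ times a positive power of $\mu$ is $o(1)$.

Problem (1) is locally well posed in $C_0(\Omega)$. Its solutions are classical for $t>0$ and continue as long as they remain bounded [QS].

### 4.1. Rescaling

Put
$$\varepsilon=\mu^{n-2},\qquad \tau=\int_0^t\mu^{-2},\qquad u(x,t)=\mu^{-m}w(y,\tau).$$
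A prime on a function of time denotes $d/d\tau$. Then $\mu'=-\beta\varepsilon\mu$, and (1) becomes
$$Dw=\Delta w+f(w)\ \text{ in }\Omega_\tau:=\Omega/\mu,\qquad w=0\ \text{ on }\partial\Omega_\tau,\qquad D:=\partial_\tau+\beta\varepsilon\Lambda.$$
From now on scalar products are taken over $\Omega_\tau$. In $\Omega_\tau$ we have $\mu\langle y\rangle\lesssim1$, hence $\varepsilon\lesssim U$. On $\partial\Omega_\tau$ we have $\mu|y|\gtrsim1$.

Let $Pg$ be $g$ minus the harmonic extension of $g|_{\partial\Omega_\tau}$. The maximum principle and the exponential decay of $Y$ give
$$|g|\le U\ \Longrightarrow\ |g-Pg|\lesssim\varepsilon,\ \ |Pg|\lesssim U;\qquad\qquad \int_{\Omega_\tau}|Y-PY|\lesssim\mu. \tag{9}$$
Also $DP=PD$, because in the original variables $D$ is $\mu^2\partial_t$ and $P$ does not depend on time.

Given a solution $w$, define
$$z=(w-Q,\chi),\qquad \phi=w-PQ_z,\qquad \|\phi\|=\sup_{\Omega_\tau}\,\varepsilon^{-1}\langle y\rangle^{1/2}|\phi|.$$
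The last two make sense while $z\in\mathcal O$. Write $h=Q_z-PQ_z$ and $v=w-Q_z=\phi-h$. By (6), $(v,\chi)=0$. By (7) and the maximum principle,
$$h=\varepsilon\,\frac{c(z)}{c}\,H(\mu y,0)+O(\varepsilon\mu)=\varepsilon h_0c(z)+O(\varepsilon\mu\langle y\rangle). \tag{10}$$

### 4.2. Initial data and the trap

Let $\mathcal B=\{(a,d)\in\mathcal N_+\times\mathbb R^J:\ |a|\le1,\ |d|\le1\}$. For $(a,d)\in\mathcal B$ take, at $\tau=0$,
$$w=P\big[\,Q_{\mu^\delta a}+K\varepsilon\,d\cdot Y\,\big]. \tag{11}$$
By (6) and (9), $z=\mu^\delta a+O(K\varepsilon)$ at this time. Hence $\phi=Pg$, where
$$g=Q_{\mu^\delta a}-Q_z+K\varepsilon\,d\cdot Y=(\mu^\delta a-z)\cdot Z+K\varepsilon\,d\cdot Y+O(K\varepsilon\mu^\delta U).$$
Using (9), the equation for $Q_z$ and $Z\perp Y$, we obtain at $\tau=0$
$$|\phi|\lesssim K\varepsilon U,\qquad|\Delta\phi|\lesssim K\varepsilon,\qquad z=\mu^\delta(a+o(1)),\qquad(\phi,PY)=K\varepsilon\,(d+o(1)). \tag{12}$$
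We shall use only (12) and the continuity of the data in $(a,d)$. Both persist if the bracket in (11) is convolved with a sufficiently fine mollifier, the same for all $(a,d)$. We do this, so that $u_0\in C^\infty(\overline\Omega)$.

Along the solution, define
$$\zeta=\mu^{-\delta}\big(z+(\phi,P\hat Z^z)\big)+\zeta^\circ,\qquad b=\frac{(\phi,PY)}{K\varepsilon}+b^\circ,$$
where the constants $\zeta^\circ,b^\circ$ are chosen so that $\zeta(0)=a$ and $b(0)=d$. These constants depend continuously on $(a,d)$, and they are $o(1)$ by (12). The functions $z,\zeta,b$ are $C^1$ up to $\tau=0$, since $u$ enters them only through integrals against $C^2$ functions vanishing on $\partial\Omega$.

Say that the solution is **trapped** on $[0,T]$ if it exists there and satisfies
$$z\in\mathcal O,\qquad\|\phi\|\le K^2,\qquad|\zeta_-|\le1,\qquad|\zeta_+|\le1,\qquad|b|\le1. \tag{13}$$
For large $K$ these conditions hold at $\tau=0$. A trapped solution satisfies
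$$\int_{\Omega_\tau}|\phi|\,U\lesssim K^2\varepsilon\mu^{-3/2}\le K^2\mu^{3/2},\qquad\text{and hence}\qquad z=\mu^\delta(\zeta+o(1))=O(\mu^\delta). \tag{14}$$

### 4.3. The equation for the remainder

Fix $R\ge1$ such that $\operatorname{supp}\chi\subset\{|y|<R\}$, and such that $V_z\le\frac18|y|^{-2}$ for $|y|\ge R$ and $z\in\mathcal O$.

**Lemma 5.** *A trapped solution satisfies*
$$|z'|\lesssim\varepsilon+\sup_{|y|\le R}|\phi|\lesssim K^2\varepsilon, \tag{15}$$
$$D\phi=L_z\phi-z'\cdot Z^z-\varepsilon F_z+\mathcal E,\qquad|\mathcal E|\lesssim\varepsilon\mu^{1/3}\langle y\rangle^{-5/2}. \tag{16}$$

*Proof.* We have $|v|\lesssim|\phi|+\varepsilon\lesssim K^2\varepsilon$, and
$$z'=\big(\Delta v+f(Q_z+v)-f(Q_z)-\beta\varepsilon\Lambda w,\ \chi\big).$$
Moving the derivatives onto $\chi$ gives (15).

Next,
$$D\phi=\Delta\phi+f(Q_z+v)-f(Q_z)-PDQ_z,\qquad DQ_z=z'\cdot Z^z+\beta\varepsilon\Lambda Q_z=O(K^2\varepsilon U).$$
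So the equation in (16) holds with
$$\mathcal E=\big[DQ_z-PDQ_z\big]+V_z\big[\varepsilon h_0c(z)-h\big]+\big[f(Q_z+v)-f(Q_z)-V_zv\big].$$
By (9) the first term is $O(K^2\varepsilon^2)$, and $\varepsilon\le\mu^3\lesssim\mu^{1/2}\langle y\rangle^{-5/2}$. By (10) the second term is $O(\varepsilon\mu\langle y\rangle^{-3})$.

The function $f'$ is homogeneous of degree $\frac4{n-2}$ and locally Hölder with exponent $\frac1{n-2}$. Since $|v|\lesssim K^2\varepsilon\lesssim K^2U$, the third term is at most a constant times
$$(|Q_z|+|v|)^{\frac3{n-2}}\,|v|^{1+\frac1{n-2}}\lesssim K^{2p}\varepsilon\mu\langle y\rangle^{-3}.$$
The powers of $K$ are absorbed by a factor $\mu^{1/6}$. ∎

### 4.4. The finite-dimensional part

**Lemma 6.** *A trapped solution satisfies*
$$\zeta'=\varepsilon\,\big(B\zeta+o(1)\big),\qquad b'=Eb+o(1).$$

*Proof.* Let $g=\hat Z^z$ or $g=Y$. Then $|g|\lesssim U$ and $|Dg|\lesssim K^2\varepsilon U$. Differentiating in the original variables, where the domain is fixed, gives
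$$(\phi,Pg)'=(D\phi,Pg)+(\phi,PDg)+2\beta\varepsilon(\phi,Pg).$$
By (9) and (14), the last two terms are $O(K^4\varepsilon\mu^{3/2})$.

Insert (16) in the first term. Green's formula gives $(\Delta\phi,Pg)=(\phi,\Delta g)$. Also $(\mathcal E,Pg)=O(\varepsilon\mu^{1/3})$, because $\langle y\rangle^{-5/2}U$ is integrable. The other terms, $V_z\phi$, $z'\cdot Z^z$ and $\varepsilon F_z$, are all $O(K^2\varepsilon\langle y\rangle^{-3})$, and
$$\varepsilon\int_{\Omega_\tau}\langle y\rangle^{-3}+\int_{\mathbb R^n\setminus\Omega_\tau}\langle y\rangle^{-3}U\lesssim\mu.$$
So, at the cost of $O(K^2\varepsilon\mu)$, we may test these three terms against $g$ instead of $Pg$, and integrate the last two over $\mathbb R^n$. This yields
$$(\phi,Pg)'=(\phi,L_zg)-\int_{\mathbb R^n}(z'\cdot Z^z+\varepsilon F_z)\,g+O(\varepsilon\mu^{1/3}). \tag{17}$$

For $g=\hat Z^z$, (17) reads
$$\big(z+(\phi,P\hat Z^z)\big)'=\varepsilon X(z)+O(\varepsilon\mu^{1/3}).$$
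By Lemma 3 and (14), $X(z)=\mu^\delta(X'(0)\zeta+o(1))$. Since $(\mu^{-\delta})'=\delta\beta\varepsilon\mu^{-\delta}$ and $\delta<\frac13$, the equation for $\zeta$ follows.

For $g=Y$, use
$$L_zY=EY+(V_z-V)Y,\qquad |V_z-V|\lesssim|z|^{\frac1{n-2}},\qquad \int_{\mathbb R^n}Z^z_jY_l=O(|z|).$$
With (9), (14) and (15), equation (17) becomes $(\phi,PY)'=E(\phi,PY)+O(\varepsilon)$. Divide by $K\varepsilon$ and use $\varepsilon'/\varepsilon=o(1)$. ∎

### 4.5. The pointwise bound improves

**Lemma 7.** *If $K$ is large, every solution trapped on $[0,T]$ satisfies $\|\phi\|\le K^2/2$ there.*

*Proof.* Let $M=\sup\{|\phi|/\varepsilon:\ |y|\le R,\ 0\le\tau\le T\}$.

*The barrier.* Put $\Phi=\varepsilon|y|^{-1/2}$. In $\Omega_\tau\cap\{|y|\ge R\}$,
$$-\Delta\Phi=\tfrac12\big(n-\tfrac52\big)|y|^{-2}\Phi\ge\tfrac54|y|^{-2}\Phi,\qquad |D\Phi|\lesssim\varepsilon\Phi\lesssim\mu|y|^{-2}\Phi.$$
So $(D-L_z)\Phi\ge\varepsilon|y|^{-5/2}$ there, for large $K$. By Lemma 5,
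$$|(D-L_z)\phi|\lesssim(1+M)\,\varepsilon\langle y\rangle^{-5/2}.$$
Moreover $\phi=0$ on $\partial\Omega_\tau$, $|\phi|\le M\varepsilon$ on $|y|=R$, and $\|\phi(0)\|\lesssim K$. Comparing $\pm\phi$ with $C(K+M)\Phi$ gives
$$\sup_{[0,T]}\|\phi\|\lesssim K+M.$$
It remains to show that $M=o(K^2)$.

*The core.* Suppose not. Then there are $\sigma>0$, a sequence $K\to\infty$, solutions trapped on $[0,\tau_K]$, and points $|y_K|\le R$, such that $|\phi(y_K,\tau_K)|\ge\sigma K^2\varepsilon(\tau_K)$. For $s\le0$ define
$$\psi_K(y,s)=\frac{\phi}{K^2\varepsilon}\big(y,\max(\tau_K+s,0)\big).$$
Then $|\psi_K|\le\langle y\rangle^{-1/2}$, and the spatial domains exhaust $\mathbb R^n$. For $s>-\tau_K$, (14) and Lemma 5 give
$$\partial_s\psi_K+\beta\varepsilon\,y\cdot\nabla\psi_K=L\psi_K-\gamma_K(s)\cdot Z+o(1),\qquad\gamma_K=\frac{z'}{K^2\varepsilon}=O(1).$$
For $s<-\tau_K$, the function $\psi_K$ is independent of $s$, and $|\psi_K|+|\Delta\psi_K|\lesssim1/K$ by (12). So the same equation holds there, with the drift and $\gamma_K$ replaced by zero.

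Interior parabolic estimates give uniform Hölder bounds on compact subsets of $\mathbb R^n\times(-\infty,0]$. Along a subsequence, $\psi_K\to\psi$ locally uniformly and $\gamma_K\to\gamma$ weakly-$*$ in $L^\infty$. The limit solves $\partial_s\psi=L\psi-\gamma\cdot Z$ and satisfies $|\psi|\le\langle y\rangle^{-1/2}$.

We also have $(\phi,\chi)=(h,\chi)=O(\varepsilon)$, and $(\phi,Y)=O(K\varepsilon)$ by (9) and (13). Hence $(\psi,\chi)=0$ and $(\psi,Y)=0$. Lemma 4 gives $\psi=0$, contradicting $|\psi_K(y_K,0)|\ge\sigma$. ∎

### 4.6. Shooting

Fix $K$ large. By (8) and Lemma 6, a trapped solution has the following properties:

* if $|\zeta_-|=1$, then $(|\zeta_-|^2)'<0$;
* if $|\zeta_+|=1$, then $(|\zeta_+|^2)'>0$;
* if $|b|=1$, then $(|b|^2)'>0$.

Suppose that, for every $(a,d)\in\mathcal B$, the supremum $T=T(a,d)$ of the times up to which the solution is trapped is finite. Trapped solutions are bounded on finite time intervals. So the solution continues beyond $T$, and it is trapped on $[0,T]$.

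The first three conditions in (13) hold strictly on $[0,T]$. For the first, this follows from (14), and for the second from Lemma 7. For the third it follows from $\zeta_-(0)=0$ and the first property above. Therefore $(\zeta_+,b)(T)\in\partial\mathcal B$.

By the other two properties, $(\zeta_+,b)$ leaves $\mathcal B$ immediately after it first touches $\partial\mathcal B$. Thus all conditions in (13) are strict before $T$, and one of them fails just after $T$. Continuous dependence on the data now shows that $T(a,d)$ is continuous. Also $T=0$ on $\partial\mathcal B$. Hence
$$(a,d)\longmapsto(\zeta_+,b)\big(T(a,d)\big)$$
is a continuous retraction of the convex body $\mathcal B$ onto its boundary. This contradicts Brouwer's theorem.

So some solution is trapped for all time, and in particular it is global. For this solution,
$$w=Q_z-h+\phi,\qquad |z|\lesssim\mu^\delta,\qquad|\phi|\le K^2\varepsilon\langle y\rangle^{-1/2}.$$
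By (7), $|Q_z-Q|\lesssim\mu^\delta U$. By (10), $|h-\varepsilon H(\mu y,0)|\lesssim\varepsilon\mu^\delta\lesssim\varepsilon\langle y\rangle^{-\delta}$. Since $\mu^{-m}\varepsilon=\mu^m$, this proves (5), with a constant depending on the fixed $K$. Finally $\varepsilon\langle y\rangle^{-\delta}\lesssim\mu^\delta U$ in $\Omega_\tau$, so (5) implies (4). ∎

## 5. Proof of Proposition 2

We use two published results. Their normalization of the equation differs from ours by a constant factor.

**Existence** ([DMPP]; see also [MW, §§1–2]). For every large $k$ there is a sign-changing finite-energy solution $Q_k$. It satisfies $Q_k(y)=|y|^{2-n}Q_k(y/|y|^2)$. It is invariant under the group $\Gamma$ generated by the rotation through $2\pi/k$ in the $(y_1,y_2)$-plane and the reflections $y_j\mapsto-y_j$, $j\ge2$. It equals a fixed positive bubble, minus $k$ bubbles of scale comparable to $k^{-2}$ centred near the unit circle, plus a remainder whose value at the origin tends to zero as $k\to\infty$.

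**Nondegeneracy criterion** ([MW, Theorem 1.1]). Let
$$G(x)=\sum_{j\ge1}\frac{1-\cos jx}{j^n},$$
and suppose that
$$G''<\frac{n-2}{n-1}\,\frac{(G')^2}{G}\qquad\text{on }(0,\pi). \tag{18}$$
Then, for all large $k$, every bounded solution of $\Delta Z+f'(Q_k)Z=0$ has the form (2).

*Proof of (A1).* The functions (2) are $O(U)$, so they lie in $\ker L$. Conversely, elements of $\ker L$ are bounded by elliptic regularity. It therefore suffices to prove (18).

Use $(n-4)!\,j^{3-n}=\int_0^\infty r^{n-4}e^{-jr}\,dr$ and sum a geometric series. For $0<x<\pi$ this gives
$$-G'''(x)=\sum_{j\ge1}\frac{\sin jx}{j^{n-3}}=\frac1{(n-4)!}\int_0^\infty\frac{r^{n-4}\sin x}{2(\cosh r-\cos x)}\,dr>0.$$
The function $(G')^2-2GG''$ vanishes at $0$, and its derivative is $-2GG'''>0$. Hence $G''<(G')^2/(2G)$ on $(0,\pi)$. This implies (18), because $\frac{n-2}{n-1}>\frac12$.

*Proof of (A2).* Kelvin invariance gives $c=Q_k(0)$. The $k$ small bubbles contribute $O(k^{3-n})$ at the origin, so $Q_k(0)>0$ for large $k$.

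*Proof of (A3).* Composing (2) with $O\in\Gamma$ replaces $(\lambda,e,e',W)$ by $(\lambda,O^{-1}e,O^{-1}e',O^{-1}WO)$. The group $\Gamma$ fixes no nonzero vector. It also commutes with no nonzero antisymmetric matrix, since for $i<j$ the reflection in $y_j$ reverses the sign of $W_{ij}$. So the $\Gamma$-average of (2) is $\lambda\Lambda Q_k$. ∎

## References

Theorem and section numbers in [DMWZ] and [MW] refer to the arXiv versions.

[BK] J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994), 539–575.

[CDM] C. Cortázar, M. del Pino, M. Musso, *Green's function and infinite-time bubbling in the critical nonlinear heat equation*, J. Eur. Math. Soc. 22 (2020), 283–344.

[CMR] C. Collot, F. Merle, P. Raphaël, *Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions*, Comm. Math. Phys. 352 (2017), 215–285.

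[DDW] J. Dávila, M. del Pino, J. Wei, *Singularity formation for the two-dimensional harmonic map flow into $S^2$*, Invent. Math. 219 (2020), 345–466.

[DKM] T. Duyckaerts, C. Kenig, F. Merle, *Solutions of the focusing nonradial critical wave equation with the compactness property*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 731–808.

[DMPP] M. del Pino, M. Musso, F. Pacard, A. Pistoia, *Large energy entire solutions for the Yamabe equation*, J. Differential Equations 251 (2011), 2568–2597.

[DMWZ] M. del Pino, M. Musso, J. Wei, Y. Zheng, *Sign-changing blowing-up solutions for the critical nonlinear heat equation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 569–641; arXiv:1811.00039.

[HZ] J. Harada, Q. Zhang, *One-bubble solution with maximum points escaping to infinity for the energy-critical heat equation in $\mathbb R^5$*, arXiv:2609.18370.

[JL] J. Jendrej, A. Lawrie, *Two-bubble dynamics for threshold solutions to the wave maps equation*, Invent. Math. 213 (2018), 1249–1325.

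[KM] K. Kim, F. Merle, *Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation*, arXiv:2601.12517.

[LS] Z. Liu, L. Sun, *Nondegeneracy for double-crown nodal solution of Yamabe equation*, arXiv:2612.05784.

[MW] M. Musso, J. Wei, *Nondegeneracy of nodal solutions to the critical Yamabe problem*, Comm. Math. Phys. 340 (2015), 1049–1107; arXiv:1406.5938.

[MZ] F. Merle, H. Zaag, *Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$*, Duke Math. J. 86 (1997), 143–195.

[QS] P. Quittner, Ph. Souplet, *Superlinear Parabolic Problems*, Birkhäuser, 2007.

[R] O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990), 1–52.
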